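# Volumes and Characteristic Numbers of Complete Homogeneous Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavazzani compactified the space of translates of a homogeneous variety with stabilizer $H$, and wrote the volume of a divisor as an integral of the asymptotic dimensions of $H$-invariants. We find a formula in which these dimensions no longer appear, valid for every reductive subgroup of a semisimple group. We then characterize the cases in which the volume is an enumerative number. For twisted cubics this settles Cavazzani's enumerative conjecture: it holds exactly for the weights satisfying an explicit list of congruences, which are the weights giving Cartier divisors. The equivalence with the Cartier condition extends to rational normal curves of large degree. Finally, we prove that $16\,007\,970$ Veronese surfaces in $\mathbb P^5$ are tangent to 27 general hyperplanes.

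## 1. Introduction

### 1.1. History and motivation

Complete conics turn questions about conics into products of divisors. De Concini and Procesi [DP] extended this method to symmetric spaces, and Brion [Br1] to spherical ones. The space of twisted cubics is not spherical, and neither is the space of Veronese surfaces. Two test questions for any wider theory are the following.

**Question 1.1.** *How many twisted cubics meet 6 general lines and have each of 6 other general lines in an osculating plane?*

**Question 1.2.** *How many Veronese surfaces in $\mathbb P^5$ are tangent to 27 general hyperplanes?*

Schubert [Sch] gave $1146960$ for the first. The second is Question 1.5 of Cavazzani's thesis [Ca]. We know no modern proof of the first number, and no earlier answer to the second question.

Extending a construction of Kannan, Cavazzani studies the G.I.T. quotients of the space of complete collineations by the stabilizer $H$ of a variety $X\subset\mathbb P^N$. His main theorem [Ca, Theorem 3.27] gives the volume of a divisor of weight $\lambda$ as
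$$\mathrm{vol}(\lambda)=\frac{s!}{N+1}\int_{\mathscr P_\lambda}\dim^{as}(V_\mu)\,\dim^{as}(V_\mu^H)\,d\mu .$$
Here $s$ is the dimension of the quotient, and $H$ must be semisimple and act on the flag variety with finite generic stabilizer. The function $\dim^{as}(V_\mu^H)$ is not given by the theorem. Finding it for twisted cubics takes two sections of [Ca] and a computer.

The link with enumerative geometry is left there as a conjecture. Let $n(\lambda)$ be the number of points, off the base locus, common to $s$ general divisors of the system $V_\lambda\otimes(V_\lambda^*)^H$. Conjecture 6.20 of [Ca] predicts that $n(\lambda)=\mathrm{vol}(\lambda)$ for twisted cubics and every dominant $\lambda$. Cavazzani himself points to the weight $(8,6,0)$ as a possible exception.

Several earlier works are close to ours. For trivial $H$, our volume formula is Kazarnovskii's, in the form given in [Kaz]. Kaveh and Khovanskii [KK] express volumes on arbitrary $G$-varieties through Newton–Okounkov bodies, which in general are not explicit. The asymptotic method of Section 3.1 is in the tradition of Heckman [He] and Guillemin–Sternberg [GS], and Corollary 3.2 is a formula of Jeffrey–Kirwan type [JK]. The unstable loci used in Section 4 were described by Seppänen and Tsanov [ST].

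### 1.2. Summary

Section 2 fixes notation. In Section 3 we take any reductive subgroup $H$ of a semisimple group $G$, with compact forms $K_H\subset K$ in the adjoint group. For dominant $\lambda$, let $C_\lambda$ be the convex hull of the coadjoint orbit of $\lambda$.

**Theorem 3.1.** *For every big weight $\lambda$,*
$$\mathrm{vol}(\lambda)=s!\cdot\mathrm{Vol}(K/K_H)\cdot\mathrm{Vol}(C_\lambda\cap\mathfrak k_H^\perp).$$

We deduce an explicit integral in $\operatorname{rank}H$ variables, and a finite formula for rational normal curves of every degree. Theorem 3.3 shows that $n(\lambda)\le\mathrm{vol}(\lambda)$, and characterizes equality by a condition on the flag variety.

Section 4 treats rational normal curves of degree $N\geq3$. Equality forces $\lambda$ to be Cartier on its own G.I.T. model. We prove the converse for all sufficiently divisible $\lambda$, and for all $\lambda$ if $N\ge220$. Section 5 settles the conjecture.

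**Theorem 5.1.** *For twisted cubics and a nonzero dominant weight $\lambda=(a,b,c)$, we have $n(\lambda)=\mathrm{vol}(\lambda)$ if and only if $\lambda$ is Cartier on its model, if and only if*

1. *$3\mid b$, $\ 4\mid a+c$ and $4\mid a-c$;*
2. *$2\mid b$ whenever $2b\le a+c$;*
3. *$3\mid a$ whenever $a\le 2b+3c$, and $3\mid c$ whenever $c\le 2b+3a$.*

We also prove Schubert's answer to Question 1.1. In Section 6 we answer Question 1.2.

**Theorem 6.1.** *Exactly $16\,007\,970$ Veronese surfaces in $\mathbb P^5$ are tangent to 27 general hyperplanes.*

We end by showing that for Veronese surfaces the analogue of the conjecture fails along a whole ray of weights.

## 2. Complete collineations

### 2.1. Notation and first properties

We work over $\mathbb C$. Let $G$ be semisimple and simply connected, with adjoint group $G_a$, Borel subgroup $B$ and Weyl group $W$. Let $\alpha_i$ be the simple roots, $\omega_i$ the fundamental weights, and $\Lambda_a\subset\Lambda$ the root and weight lattices. Let $\mathscr P_\lambda$ be the set of dominant real weights in $\lambda-\sum\mathbb R_{\ge0}\alpha_i$.

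For dominant $\mu$, a flag $x\in G/B$ determines a line $\mathbb C v_\mu(x)\subset V_\mu$. We view $V_\mu^*$ as a space of sections on $G/B$.

Let $\Omega$ be the wonderful compactification of $G_a$. For $G=SL_{N+1}$ it is the space of complete collineations. We use the following standard facts ([DP], [BK, Chapter 6]).

**i)** Line bundles $L_\lambda$ on $\Omega$ correspond to weights. For dominant $\mu$, the map $g\mapsto g^{-1}|_{V_\mu}$ extends to $A_\mu:\Omega\to\mathbb P(\operatorname{End}V_\mu)$, with $A_\mu^*\mathcal O(1)=L_\mu$. An element $v\otimes\phi\in V_\mu\otimes V_\mu^*$ gives the section $\phi(A_\mu v)$.

**ii)** The boundary divisors have invariant equations $\sigma_i\in H^0(L_{\alpha_i})$, and
$$H^0(\Omega,L_\lambda)=\bigoplus_{\mu\in\mathscr P_\lambda\cap(\lambda+\Lambda_a)}\sigma^{\lambda-\mu}\,V_\mu\otimes V_\mu^* .$$

**iii)** To each $z\in\Omega$ corresponds a fibre $Y_z$ of a projection $G/B\to G/P$, such that the image of $A_\mu(z)$ is spanned by the $v_\mu(x)$ with $x\in Y_z$. Every fibre of every such projection occurs. Points of the closed orbit give the fibres that are single flags.

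Indeed, up to $G\times G$, the point $z$ is the limit of a one-parameter subgroup of the maximal torus. At that limit, $A_\mu$ is the projector onto the Levi submodule generated by the highest weight vector.

### 2.2. The quotients

Let $H\subset G$ be a reductive subgroup, possibly disconnected, acting on $\Omega$ on the right. Let $H_a$ be its image in $G_a$, and assume $s=\dim G_a/H_a>0$. Set
$$R_k=H^0(\Omega,L_{k\lambda})^H,\qquad M_\lambda=\operatorname{Proj}\bigoplus_kR_k,\qquad \mathrm{vol}(\lambda)=s!\limsup_{k\to\infty}\frac{\dim R_k}{k^s}.$$
By [Ca, Proposition 3.17(iv)], this is the volume of a Cartier divisor of weight $\lambda$ on any of the models considered there.

We assume that $\lambda$ is *big*, that is, a positive combination of all the simple roots. If $G$ is simple, this includes every nonzero dominant weight, and all other weights have volume zero. For suitable $k$ the section $\sigma^{k\lambda}$ vanishes exactly on the boundary, so $G_a/H_a$ is a dense open subset of $M_\lambda$.

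## 3. Complete homogeneous varieties

### 3.1. The volume

Choose a maximal compact subgroup $K\subset G_a$ such that $K_H=K\cap H_a$ is maximal compact in $H_a$. Choose maximal tori with Lie algebras $\mathfrak t_H\subset\mathfrak t$. All volumes refer to a fixed invariant scalar product on $\mathfrak k$ and to its dual. A weight $\mu\in\mathfrak t^*\subset\mathfrak k^*$ corresponds to the character $\exp\theta\mapsto e^{2\pi i\mu(\theta)}$.

Put $C_\lambda=K\cdot\mathscr P_\lambda$. By Kostant's convexity theorem, $C_\lambda$ is cut out by the inequalities $\langle u\xi,\omega_i^\vee\rangle\le\langle\lambda,\omega_i^\vee\rangle$ for $u\in K$. It is therefore a convex body with $0$ in its interior. For dominant $\lambda$ it is the convex hull of $K\lambda$.

**Theorem 3.1.** *For every reductive $H$ and every big $\lambda$,*
$$\mathrm{vol}(\lambda)=s!\cdot\mathrm{Vol}(K/K_H)\cdot\mathrm{Vol}(C_\lambda\cap\mathfrak k_H^\perp).$$

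*Proof.* Let $\beta_\xi$ be the invariant probability measure on the coadjoint orbit of $\xi$. Consider the measures
$$\mathfrak m_k=k^{-s}\sum_{\mu\in\Lambda_a\text{ dominant}}\dim V_\mu\,\dim V_\mu^H\;\beta_{(\mu+\rho)/k},\qquad \mathfrak m=\mathrm{Vol}(K/K_H)\int_{\mathfrak k_H^\perp}\beta_\xi\,d\xi .$$
We show that $\mathfrak m_k\to\mathfrak m$.

Let $j(\theta)=\prod_{\alpha>0}\frac{\sin\pi\alpha(\theta)}{\pi\alpha(\theta)}$, extended invariantly to $\mathfrak k$, so that $j^2$ is the Jacobian of $\exp$. Kirillov's character formula [Ki] reads
$$j(\theta)\,\chi_\mu(\exp\theta)=\dim V_\mu\int e^{2\pi i\xi(\theta)}\,d\beta_{\mu+\rho}(\xi).$$

Take an invariant $f\in C_c^\infty(\mathfrak k)$, with Fourier transform $\hat f(\xi)=\int f(\theta)e^{-2\pi i\xi(\theta)}d\theta$. For large $k$, the rule $f_k(\exp\theta)=k^{\dim K}f(k\theta)/j(\theta)$ defines a smooth class function supported near the identity. Kirillov's formula gives its Fourier series:
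$$f_k=\frac1{\mathrm{Vol}\,K}\sum_\mu\dim V_\mu\;\hat f\Big(\frac{\mu+\rho}k\Big)\chi_\mu .$$
Averaging over $K_H$ replaces $\chi_\mu$ by $\dim V_\mu^H$. Hence
$$\int\hat f\,d\mathfrak m_k=\frac{\mathrm{Vol}(K/K_H)}{k^s}\int_{K_H}f_k\ \longrightarrow\ \mathrm{Vol}(K/K_H)\int_{\mathfrak k_H}f=\int\hat f\,d\mathfrak m .$$
The last equality is Fourier inversion along $\mathfrak k_H^\perp$. Since the measures are invariant, this convergence holds for all $f\in C_c^\infty(\mathfrak k)$.

Choose $f$ with $\hat f\ge0$ everywhere and $\hat f>0$ on $2C_\lambda$, and apply the convergence to all translates of $f$. The Fourier transforms of the finite measures $\hat f\mathfrak m_k$ converge pointwise to that of $\hat f\mathfrak m$. By Lévy's continuity theorem, the measures converge weakly.

We have $\mathfrak m(tC_\lambda)=t^s\mathfrak m(C_\lambda)$, so the boundary of $tC_\lambda$ has measure zero. Thus $\mathfrak m_k(tC_\lambda)\to t^s\mathfrak m(C_\lambda)$ for $t$ near 1. If $k\lambda\in\Lambda_a$ and $k$ is large, property ii) gives
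$$\mathfrak m_k((1-\varepsilon)C_\lambda)\le k^{-s}\dim R_k\le\mathfrak m_k((1+\varepsilon)C_\lambda).$$
So $k^{-s}\dim R_k\to\mathfrak m(C_\lambda)$ along these $k$.

The other residue classes of $k$ do not increase the upper limit. If such a class contains a nonzero section, multiplication by a fixed power of it embeds each $R_k$ of the class in some $R_{k+k_0}$ with $(k+k_0)\lambda\in\Lambda_a$. ∎

### 3.2. Explicit formulas

Suppose that $H$ is connected and $\lambda$ is dominant. Let $\delta(\mu)=\prod_{\alpha>0}\langle\mu,\alpha^\vee\rangle/\langle\rho,\alpha^\vee\rangle$. Let $\delta(\partial)$ be the constant coefficient operator with $\delta(\partial)e^{\mu(\theta)}=\delta(\mu)e^{\mu(\theta)}$. Define
$$\Psi_\lambda(\theta)=\frac1{\prod_{\alpha>0}\alpha(\theta)}\ \delta(\partial)\sum_{w\in W}\frac{e^{w\lambda(\theta)}}{\prod_iw\alpha_i(\theta)} .$$
Normalize $d\theta$ on $\mathfrak t_H$ so that the cocharacter lattice of $H_a$ has covolume one. Write $J(\theta)=\prod_{\beta>0}(2\pi\beta(\theta))^2$, the product being over the positive roots of $H$.

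**Corollary 3.2.** *The function $\Psi_\lambda$ is entire, and the following hold.*

*(a) We have*
$$\mathrm{vol}(\lambda)=\frac{s!}{|W_H|}\lim_{\varepsilon\to0^+}\int_{\mathfrak t_H}e^{-\varepsilon|\theta|^2}\,\Psi_\lambda(2\pi i\theta)\,J(\theta)\,d\theta .$$

*(b) If $H$ is a principal three-dimensional subgroup, such as the stabilizer of a rational normal curve, then*
$$\mathrm{vol}(\lambda)=-\frac1{2\prod_{\alpha>0}\alpha(\rho^\vee)}\sum_{w:\ w\lambda(\rho^\vee)>0}\left[\delta(\partial)\,\frac{(w\lambda(\theta))^s}{\prod_iw\alpha_i(\theta)}\right]_{\theta=\rho^\vee}.$$

*(c) If $G=SL(V)$ and the integral below converges absolutely, then*
$$\mathrm{vol}(\omega_1)=\frac1{|W_H|}\int_{\mathfrak t_H}\frac{J(\theta)\,d\theta}{\prod_\gamma(1-2\pi i\gamma(\theta))^{\dim V}},$$
*where $\gamma$ runs over the weights of $V$.*

*Proof.* The previous proof with $H=1$ shows that $\mathrm{Vol}(K)\,d\xi=\int\beta_\mu\,\delta(\mu)^2d\mu$. Here $\mu$ is dominant and $\Lambda_a$ has covolume one. Harish-Chandra's formula reads
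$$\delta(\mu)\int e^{\xi(\theta)}d\beta_\mu(\xi)=\frac{\sum_w\mathrm{sgn}(w)e^{w\mu(\theta)}}{\prod_{\alpha>0}\alpha(\theta)} .$$
As $\delta$ is skew under $W$, we get
$$\mathrm{Vol}(K)\int_{C_\lambda}e^{\xi(\theta)}d\xi=\frac1{\prod_{\alpha>0}\alpha(\theta)}\int_{\mathrm{conv}(W\lambda)}\delta(\mu)e^{\mu(\theta)}d\mu=\Psi_\lambda(\theta).$$
The last step is Brion's formula [Br2] for an exponential integral as a sum over the vertices of a polytope. It extends to singular $\lambda$ by continuity.

(a) Push Lebesgue measure on $C_\lambda$ forward to $\mathfrak k_H^*$. Its density is continuous at $0$, with value $\mathrm{Vol}(C_\lambda\cap\mathfrak k_H^\perp)$. Apply Fourier inversion, followed by Weyl's formula
$$\frac1{\mathrm{Vol}(K_H)}\int_{\mathfrak k_H}\varphi=\frac1{|W_H|}\int_{\mathfrak t_H}\varphi J\,d\theta$$
for invariant $\varphi$.

(b) The cocharacter lattice is $\mathbb Z\rho^\vee$ and $\dim G=s+3$. For $y>0$ we have $e^{ay}y^{-s-3}=\int e^{yt}(a-t)_+^{s+2}\,dt/(s+2)!$. By homogeneity, $\Psi_\lambda(y\rho^\vee)=\int e^{yt}\psi(t)\,dt$, where
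$$\psi(t)=\left[\frac1{\prod_{\alpha>0}\alpha(\theta)}\,\delta(\partial)\sum_w\frac{(w\lambda(\theta)-t)_+^{s+2}}{(s+2)!\prod_iw\alpha_i(\theta)}\right]_{\theta=\rho^\vee}.$$
The order of $\delta(\partial)$ is less than $s$, so $\psi$ is of class $C^2$. Part (a) now reads $\mathrm{vol}(\lambda)=-s!\,\psi''(0)/2$.

(c) The body $C_{\omega_1}$ consists of the traceless parts of the positive semidefinite Hermitian matrices of trace one. On the cone of all positive matrices, with trace $t$ and traceless part $\xi$, consider the measure $\mathrm{Vol}(K)e^{-t}\,d\xi\,dt$. By Theorem 3.1 for $H=1$, its mass is the degree of $\mathbb P(\operatorname{End}V)$, which is 1.

It is thus the complex Wishart distribution, with Fourier transform $\det(1-2\pi i\theta)^{-\dim V}$. Its push-forward to $\mathfrak k_H^*$ has a density continuous at $0$, with value
$$s!\,\mathrm{Vol}(K)\,\mathrm{Vol}(C_{\omega_1}\cap\mathfrak k_H^\perp)=\mathrm{Vol}(K_H)\,\mathrm{vol}(\omega_1).$$
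We conclude as in (a). ∎

### 3.3. Intersection theory

Let $\lambda$ be big and dominant, and let $S\subset(V_\lambda^*)^H$ be a subspace. The system $V_\lambda\otimes S\subset R_1$ is $G$-stable, so if it is nonzero it has no base point on $G_a/H_a$. Let $n(S)$ be the number of points of $G_a/H_a$ on $s$ general members, with $n(0)=0$. By Bertini's theorem, general members meet nowhere else off the base locus. We write $n(\lambda)$ when $S=(V_\lambda^*)^H$.

**Theorem 3.3.** *We have $n(S)\le\mathrm{vol}(\lambda)$, and the following are equivalent.*

*(a) $n(S)=\mathrm{vol}(\lambda)$.*

*(b) $V_\lambda\otimes S$ has no base point on $M_\lambda$.*

*(c) Whenever $S$ vanishes on a fibre $Y$ of a projection $G/B\to G/P$, a single one-parameter subgroup of $H$ sends $v_\lambda(x)$ to $0$ for all $x\in Y$.*

*Proof.* Choose $k$ such that $R_k$ generates $\bigoplus_jR_{jk}$. Then $R_k$ embeds $M_\lambda$ with degree $k^s\mathrm{vol}(\lambda)$. Let $E\subset R_k$ be spanned by the $k$-fold products of elements of $V_\lambda\otimes S$. The map given by $E$ is the $k$-th Veronese of the map given by $V_\lambda\otimes S$. So $s$ general members of $E$ meet $G_a/H_a$ in $k^sn(S)$ points.

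If (b) holds, these points are reduced and form the whole intersection, which gives (a). Otherwise the intersection has a further irreducible component, since it contains the base locus. The number of irreducible components of a linear section is at most the degree [Fu, Example 8.4.2]. Hence $n(S)<\mathrm{vol}(\lambda)$.

It remains to compare (b) and (c). The section ring of $L_\lambda$ is finite over the subring generated by the entries of $A_\lambda$. So $M_\lambda\to\mathbb P(\operatorname{End}V_\lambda)/\!\!/H$ is finite, and $z$ is unstable exactly when $A_\lambda(z)$ is. By the Hilbert–Mumford criterion, this means that one one-parameter subgroup sends the whole image of $A_\lambda(z)$ to zero. On the other hand, $z$ is a base point exactly when $S$ vanishes on that image. Now use iii). ∎

For multiples of $\omega_1$, condition (c) concerns linear subspaces of the null cone, a subject studied by Kraft and Wallach [KW].

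**Remark 3.4.** Suppose $s$ elements of $R_1$ meet transversally in $G_a/H_a$ and have no common zero on the boundary of $M_\lambda$. Taking $k$-th powers shows that they have $\mathrm{vol}(\lambda)$ common zeros.

We will apply this to general translates of reduced divisors, which are transversal on $G_a/H_a$ by Kleiman's theorem. The translates of a nonzero element of $V_\lambda\otimes\phi$ span that space. So a general translate contains no prescribed subvariety that is not in the base locus of $V_\lambda\otimes\phi$.

Call a flag $x$ *$\lambda$-semistable* if $v_\lambda(x)$ is semistable for $H$.

**Definition 3.5.** The weight $\lambda$ is *Cartier* if $L_\lambda$, restricted to the semistable locus, is equivariantly the pullback of a line bundle on $M_\lambda$. It is *admissible* if, for every $\lambda$-semistable $x$, each $h\in H$ preserving the line $\mathbb Cv_\lambda(x)$ acts trivially on it.

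Admissibility is the stabilizer condition in Kempf's descent lemma.

**Lemma 3.6.** *If $n(\lambda)=\mathrm{vol}(\lambda)$, then $\lambda$ is Cartier. If $\lambda$ is Cartier, it is admissible.*

*Proof.* In the first case, Theorem 3.3(b) gives a morphism from $M_\lambda$ to a projective space, and $\mathcal O(1)$ pulls back to $L_\lambda$.

For the second claim, let $x$ be semistable and take $z$ in the closed orbit with $Y_z=\{x\}$. Clearing the denominator of a local generator of the descended bundle gives elements of $R_k$ and $R_{k+1}$, for some $k$, that do not vanish at $z$. By ii), there are invariants of weights $k\lambda$ and $(k+1)\lambda$ not vanishing at $x$. So $hv_\lambda(x)=cv_\lambda(x)$ implies $c^k=c^{k+1}=1$. ∎

## 4. Rational normal curves

### 4.1. Wronskians

Let $V$ be the space of binary forms of degree $N\ge3$, viewed as the linear forms on $\mathbb P^N$. Let $H=SL_2$ act on $V$, and let $\lambda=\sum a_i\omega_i\neq0$ be dominant.

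The Wronskian is an equivariant linear map from $\wedge^iV$ to the forms of degree $d_i=i(N+1-i)$. A flag $x=(U_1\subset\dots\subset U_N)$ thus has nonzero Wronskians $F_1,\dots,F_N$. Put
$$Q_x=\prod F_i^{a_i},\qquad D=\deg Q_x=\sum a_id_i .$$

Let $t$ be an affine coordinate centred at $p\in\mathbb P^1$, and let $\tau_p$ act on $t^e$ with weight $2e-N$. If the vanishing orders of $U_i$ at $p$ are $e_1,\dots,e_i$, then $\operatorname{ord}_pF_i=\sum e_j-\binom i2$. The lowest $\tau_p$-weight in $v_{\omega_i}(x)$ is therefore
$$c_i(x,p)=2\operatorname{ord}_pF_i-d_i .$$
So $x$ is $\lambda$-unstable exactly when $Q_x$ has a root of multiplicity greater than $D/2$. Such a root is unique.

**Proposition 4.1.** *We have $n(S)=\mathrm{vol}(\lambda)$ if and only if $S$ has no $\lambda$-semistable common zero on $G/B$.*

*Proof.* By Theorem 3.3, it suffices to show that if all flags of a fibre $Y$ are unstable, they share their destabilizing root. The fibre is connected by lines along which only one subspace $U_i$ moves. Along such a line $F_i$ moves in a pencil, and the other Wronskians stay fixed.

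The moving roots of a general member of the pencil are simple and avoid any given finite set. Their multiplicity in $Q_x$ is $a_i\le D/2$. So the destabilizing root has multiplicity greater than $D/2$ in the fixed part of $Q_x$, and is constant along the line. ∎

Call $\lambda$ *free* if $(V_\lambda^*)^H$ has no semistable common zero. By the proposition, this means $n(\lambda)=\mathrm{vol}(\lambda)$.

**Lemma 4.2.** *If $\lambda\in2\Lambda$ and $Q_x$ has a root of multiplicity exactly $D/2$, then some invariant of weight $\lambda$ does not vanish at $x$.*

*Proof.* The form $\prod F_i^{a_i/2}=\sum q_jt^j$ has even degree $2k$, and a root of multiplicity exactly $k$ which we place at $t=0$. Its quadratic invariant is
$$\sum_j(-1)^jq_jq_{2k-j}\Big/\binom{2k}j=\pm q_k^2\Big/\binom{2k}k\neq0 .\qquad∎$$

### 4.2. Constructing invariants

Put $m=\sum_id_i=\binom{N+2}3$. We will use the classical device of symmetrizing products of brackets $[z_jz_k]=\det(z_j,z_k)$ in the roots, and arrange that no cancellation occurs.

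**Proposition 4.3.** *Let $q\ge4m^5$ be even. Every admissible $\lambda\in q\Lambda$ is free.*

*Proof.* Let $x$ be semistable. By Lemma 4.2 and divisibility by $q$, we may assume that each root of $Q_x$ has multiplicity at most $(D-q)/2$. In particular there are at least three distinct roots.

Let $I=\{i:a_i>0\}$. Factor the forms $F_i$, for $i\in I$, into linear forms $y=(y_1,\dots,y_l)$, where $l\le m$. Number them so that $y_1,y_2,y_3$ are pairwise non-proportional. Let $\Sigma=\prod_{i\in I}\mathfrak S_{d_i}$ permute the factors of each $F_i$, and put $\mu=m^3\sum_{i\in I}\omega_i$. We construct three multihomogeneous invariants of $v\in V_\mu$ and $z\in(\mathbb C^2)^l$.

*First factor.* The quadruples of $y_j$'s whose first three entries are pairwise non-proportional have at most $m^4$ cross-ratios. For each $j\ge4$, and each of these values other than the cross-ratio of $(y_1,y_2,y_3,y_j)$, take the multilinear invariant of $z_1,z_2,z_3,z_j$ that vanishes at that value. Let $\Phi_1$ be the product of all of them with $[z_1z_2][z_1z_3][z_2z_3]$.

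Its total degree is at most $6+4(m-3)m^4$, and $\Phi_1(y)\ne0$. If $\sigma\in\Sigma$ and $\Phi_1(\sigma y)\ne0$, then
$$(\sigma y)_j=\kappa_j\,hy_j\quad\text{for all }j,\tag{4.1}$$
for some $h\in H$ and nonzero scalars $\kappa_j$. Up to sign, at most $m^3$ elements $h$ arise in this way.

*Second factor.* Taking a product of $m^3$ elements of $V_{\mu/m^3}^*$, choose $\phi\in V_\mu^*$ with two properties. It does not vanish at $v_\mu(x)$. It vanishes at $h^{-1}v_\mu(x)$ for each of the above $h$ that moves the partial flag $(U_i)_{i\in I}$.

Let $g(z)$ be the matrix with columns $[z_3z_2]z_1$ and $[z_1z_3]z_2$. Its entries are trilinear, $g(hz)=hg(z)$, and $g(y)$ is invertible. Put
$$\Phi_2(v,z)=\phi\big(g(y)\operatorname{adj}(g(z))\,v\big).$$
Here $2\times2$ matrices act on $V_\mu$ as a subspace of a tensor power of $V$. This action has degree at most $m^3N^2(N+1)/2\le3m^4$.

So $\Phi_2$ is invariant, linear in $v$, and of total degree at most $9m^4$ in $z$. Moreover, $\Phi_2(v,hy)$ is a nonzero constant times $\phi(h^{-1}v)$.

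*Third factor.* Put $\epsilon_j=m^3+\deg_{z_j}(\Phi_1\Phi_2)$. The bounds above give $\sum\epsilon_j\le4m^5\le q$. This sum is even, because $\Phi_1\Phi_2$ is invariant under $-1\in H$, which acts on $V_\mu$ by $(-1)^{m^3l}$.

When $y_j$ is a factor of $F_i$, set $b_j=a_i-\epsilon_j\ge0$. Then $\sum b_j$ is an even number $2b\ge D-q$. The sum of the $b_j$ over any class of proportional $y_j$'s is at most $(D-q)/2\le b$.

List each index $j$ exactly $b_j$ times, class by class, and pair the $k$-th entry with the $(k+b)$-th. The resulting product of brackets $\Phi_3$ has degree $b_j$ in $z_j$, and $\Phi_3(y)\ne0$.

*Symmetrization.* Let $\Phi=\Phi_1\Phi_2\Phi_3$. The sum $\sum_\sigma\Phi(v,\sigma z)$ is a polynomial of degree $a_i-m^3$ in the product of the $i$-th group of variables. Substituting $v_\mu$ and the Wronskians therefore gives an invariant of weight $\lambda$ on $G/B$.

Evaluate it at $x$, with $v=v_\mu(x)$. A nonzero term satisfies (4.1), with $h$ fixing the partial flag. Let $h$ act on $\wedge^iU_i$ by $\chi_i$. Then $hF_i=\chi_iF_i$, so the product of the $\kappa_j$ in the $i$-th group is $\chi_i^{-1}$. Hence
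$$\Phi(v,\sigma y)=\prod_i\chi_i^{m^3-a_i}\,\Phi(h^{-1}v,y)=\prod_i\chi_i^{-a_i}\,\Phi(v,y)=\Phi(v,y),$$
by admissibility. All nonzero terms are equal, and $\Phi(v,y)\ne0$. So the sum is not zero. ∎

### 4.3. Admissible weights

Fix a one-parameter subgroup $\tau=\tau_p$. Suppose a noncentral element $\tau(\zeta)$ fixes a flag. It then fixes the destabilizing root, if there is one, and so this root is $0$ or $\infty$. *For such a flag, semistability can be tested on the torus $\tau$ alone.*

Write $\ell_k=\operatorname{lcm}(1,\dots,k)$.

**Lemma 4.4.** *Every dominant weight in $2\ell_N\Lambda$ is admissible. Every admissible weight lies in $\ell_{\lfloor(N-1)/2\rfloor}\Lambda$.*

*Proof.* For the first claim, let $h$ preserve a semistable line $\mathbb Cv_\lambda(x)$. Passing to its semisimple part and conjugating, we may take $h=\tau(\zeta)$. If $h$ has distinct eigenvalues on $V$, then $v_\lambda(x)$ is a weight vector, of weight zero by semistability. Otherwise $\zeta^{2k}=1$ for some $k\le N$, and $2k$ divides every $a_i$. In both cases $h$ acts trivially on the line.

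For the second claim, let $2\le k\le(N-1)/2$, and let $\zeta^2$ have order $k$. The eigenspaces of $\tau(\zeta)$ are $V^{(r)}=\langle t^e:e\equiv r\bmod k\rangle$. Their dimensions satisfy $n_r\ge2$ and $n_0,n_1\ge3$. The weights of $V^{(r)}$ form a progression of step $2k$, whose mean $w_r$ satisfies $|w_r|\le k$. Also $\sum n_rw_r=0$.

Consider a direct sum of general subspaces of dimensions $j_r$ of the $V^{(r)}$. The extreme weights of its Plücker vector are
$$\sum_rj_rw_r\ \pm\ k\sum_rj_r(n_r-j_r).$$
The interval between them contains $0$ if all $j_r<n_r$. It also does if all $j_r>0$, since $\sum j_rw_r=-\sum(n_r-j_r)w_r$.

Take a word containing each letter $r$ exactly $n_r$ times, in which all first occurrences precede all last occurrences. Choose successive basis vectors generally in the eigenspaces named by the word. By the above, the resulting flag is semistable for every $\lambda$.

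Now omit one letter $0$ and one letter $1$. Arrange the remaining letters in a word that begins and ends with $0,1,\dots,k-1$. Insert $01$, or $10$, so that it occupies positions $i,i+1$. Both words obtained have the required property. The eigenvalues of $\tau(\zeta)$ on the two vectors $v_\lambda(x)$ differ by the factor $\zeta^{\pm2a_i}$. Admissibility gives $k\mid a_i$. ∎

**Theorem 4.5.** *Suppose that $N\ge220$, or that $\lambda$ is divisible by an even number $q\ge4\binom{N+2}3^5$. Then*
$$n(\lambda)=\mathrm{vol}(\lambda)\iff\lambda\text{ is Cartier}\iff\lambda\text{ is admissible}.$$
*In particular, for every $N\ge3$, equality holds for all dominant weights in a sublattice of finite index.*

*Proof.* By Lemma 3.6 and Proposition 4.1, we only need admissible weights to be free. For divisible $\lambda$ this is Proposition 4.3. The first part of Lemma 4.4 then gives the last statement.

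If $N\ge220$, apply Proposition 4.3 with $q=\ell_{\lfloor(N-1)/2\rfloor}$. The bound $\ell_k\ge2^{k-1}$ [Na] gives $q\ge2^{(N-4)/2}$. For $N=220$ we have $m<2^{21}$, so $4m^5<2^{107}<q$. Passing from $N$ to $N+1$ multiplies $4m^5$ by $(1+3/N)^5<\sqrt2$, so $4m^5<2^{(N-4)/2}$ for all $N\geq220$. ∎

## 5. The twisted cubics case

### 5.1. The weights for which the volume is enumerative

Let $N=3$ and $\lambda=(a,b,c)\neq0$. The space $V$ carries the invariant symplectic form
$$\langle f,g\rangle=3(f_0g_3-f_3g_0)-(f_1g_2-f_2g_1).$$
Passing to perpendicular flags exchanges $a$ and $c$.

**Theorem 5.1.** *The following are equivalent: $n(\lambda)=\mathrm{vol}(\lambda)$; $\lambda$ is Cartier; $\lambda$ is admissible; $\lambda$ satisfies*

1. *$3\mid b$, $\ 4\mid a+c$ and $4\mid a-c$;*
2. *$2\mid b$ whenever $2b\le a+c$;*
3. *$3\mid a$ whenever $a\le2b+3c$, and $3\mid c$ whenever $c\le2b+3a$.*

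*For all other weights, $n(\lambda)<\mathrm{vol}(\lambda)$.*

For example, the conjecture holds for $(4,0,0)$ and $(0,3,0)$, and fails for $(8,6,0)$. We need two lemmas. Put
$$\gamma_1=a-2b-3c,\qquad\gamma_2=a-3c,\qquad\gamma_3=a-2b+c .$$

**Lemma 5.2.** *Let $\lambda=\lambda'+\lambda''$, where both summands are free and satisfy $a\ge c$. Then $\lambda$ is free in each of the following cases.*

*(a) No $\gamma_j$ has strictly opposite signs on $\lambda'$ and $\lambda''$.*

*(b) $\lambda\in2\Lambda$, and every $\gamma_j$ with strictly opposite signs on $\lambda'$ and $\lambda''$ vanishes at $\lambda$.*

*Proof.* The vector $(c_i(x,p))_i$ equals $(w_1,w_1+w_2,-w_4)$ for some permutation $(w_j)$ of $(3,1,-1,-3)$. Those having entries of both signs are
$$\pm(1,-2,-3),\quad\pm(1,0,-3),\quad\pm(1,-2,1),\quad\pm(3,0,-1),\quad\pm(3,2,-1).$$
As linear forms on weights, the last two do not change sign on the region $a\ge c$. The first three are the $\pm\gamma_j$.

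Let $x$ be $\lambda$-semistable. If it is semistable for both summands, multiply two invariants not vanishing at $x$. Otherwise, at some point $p$, the form $(c_i(x,p))_i$ is positive on one summand and hence negative on the other. This is impossible in case (a). In case (b) the form vanishes at $\lambda$, and Lemma 4.2 applies. ∎

**Lemma 5.3.** *The weights $(4,0,0)$, $(0,3,0)$ and $(6,0,6)$ are free.*

*Proof.* For $(4,0,0)$, use the discriminant of $F_1$.

For $(0,3,0)$, let $\nu$ be the resultant of the pencil $U_2$, which is cubic in the Plücker coordinates. Put $\nu'(U_2)=\nu(U_2^\perp)$. The first vanishes when $U_2$ has a base point, and the second when $U_2$ contains a cube. If both vanish, the vanishing orders at the base point are at least $1$ and $3$. Then $F_2$ has a root of multiplicity at least 3, and the flag is unstable.

For $(6,0,6)$, put $f=F_1$ and $g=F_3$. By Schur's lemma $U_3=g^\perp$, so $\langle f,g\rangle=0$. Semistability means that $\operatorname{ord}_pf+\operatorname{ord}_pg\le3$ for all $p$. If $f$ and $g$ have no common root, use the square of their resultant.

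Otherwise put a common root at $t=0$. By symmetry we may assume $f_1\ne0$, and a substitution $t\mapsto t/(1+ut)$ makes $f_2=0$. Then $\langle f,g\rangle=0$ gives $g_2=0$, and semistability at $0$ gives $g_1\ne0$. After scaling, $f=t+\alpha t^3$ and $g=t+\beta t^3$. Semistability at $\infty$ gives $(\alpha,\beta)\ne(0,0)$.

The discriminant of $uf+wg$ is $-4(u+w)^3(\alpha u+\beta w)$. The coefficient $D_{ij}$ of $u^iw^j$ is an invariant of weight $(i,0,j)$. Up to the factor $-4$,
$$D_{22}=3(\alpha+\beta),\qquad D_{31}=3\alpha+\beta,\qquad D_{04}=\beta .$$
So $D_{22}^3$ and $D_{31}^2D_{04}$, both of weight $(6,0,6)$, do not both vanish. ∎

*Proof of Theorem 5.1.* By Lemma 3.6, Proposition 4.1 and Theorem 3.3, it suffices to show that admissibility implies the congruences, and that the congruences imply freeness.

*Admissibility implies the congruences.* We test on flags with finite stabilizers, as is done for binary forms in [BDP]. Let $e_w\in V$ have $\tau$-weight $w$. Each row below gives the first three basis vectors of a flag fixed by $\tau(\zeta)$, and the extreme weights of its three Plücker vectors.

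| order of $\zeta$ | flag | lowest | highest |
|---|---|---|---|
| 4 | $e_1+e_{-3},\ e_3+e_{-1},\ e_1$ | $(-3,-4,-3)$ | $(1,4,1)$ |
| 4 | $e_1+e_{-3},\ e_3+e_{-1},\ e_3$ | $(-3,-4,-1)$ | $(1,4,3)$ |
| 4 | $e_1+e_{-3},\ e_1,\ e_3+e_{-1}$ | $(-3,-2,-3)$ | $(1,-2,1)$ |
| 3 | $e_3+e_{-3},\ e_1,\ e_{-1}$ | $(-3,-2,-3)$ | $(3,4,3)$ |
| 3 | $e_1,\ e_3+e_{-3},\ e_{-1}$ | $(1,-2,-3)$ | $(1,4,3)$ |

As observed in Section 4.3, semistability can be read from the last two columns. When a flag is semistable, the order of $\zeta$ must divide the pairing of $\lambda$ with the last column.

Rows 1, 2 and 4 are always semistable, and give (1). Row 3 is semistable when $2b\le a+c$, and gives (2). Row 5 is semistable when $a\le2b+3c$. Together with its perpendicular flag, it gives (3).

*The congruences imply freeness.* The weights in the next table are all free. The first three come from Lemma 5.3, and their multiples are free too. The others follow in order from Lemma 5.2(b).

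| weight | decomposition | signs of $\gamma_1,\gamma_2,\gamma_3$ |
|---|---|---|
| $(4,0,0)$ | | $+,+,+$ |
| $(0,3,0)$ | | $-,0,-$ |
| $(6,0,6)$ | | $-,-,+$ |
| $(12,6,0)$ | $(12,0,0)+(0,6,0)$ | $0,+,0$ |
| $(18,0,6)$ | $(12,0,0)+(6,0,6)$ | $0,0,+$ |
| $(6,6,6)$ | $(6,0,6)+(0,6,0)$ | $-,-,0$ |
| $(18,6,6)$ | $(12,6,0)+(6,0,6)$ | $-,0,+$ |
| $(18,12,6)$ | $(12,6,0)+(6,6,6)$ | $-,0,0$ |

Let $\lambda$ satisfy (1)–(3). By symmetry assume $a\ge c$, so that $6\mid c$. In each case below we write $\lambda$ as a sum of free weights on which no $\gamma_j$ takes both signs. Lemma 5.2(a) then concludes.

*Case 1: $a\ge2b+3c$.* Here $6\mid b$, and
$$\lambda=\tfrac{a-2b-3c}4(4,0,0)+\tfrac b6(12,6,0)+\tfrac c6(18,0,6)$$
has nonnegative integer coefficients.

*Case 2: $a\le2b+3c$ and $2b\le a+c$.* Here $\lambda=6(a',b',c')$ with $a'\equiv c'\pmod 2$.

If $a'\ge3c'$, subtract $\frac{a'-3c'}2(2,1,0)$ from $(a',b',c')$. The remainder is $(3c',b'',c')$ with $0\le b''\le2c'$. It is a sum of $c'$ vectors $(3,j,1)$ with $j\in\{0,1,2\}$.

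If $a'\le3c'$, use $\frac{a'-c'}2$ such vectors and $\frac{3c'-a'}2$ vectors $(1,j,1)$ with $j\in\{0,1\}$. Their middle entries can be made to add up to any integer from $0$ to $\frac{a'+c'}2$.

*Case 3: $2b\ge a+c$.* Here $6\mid a$ and $12\mid a+c$. So $\lambda$ is the sum of a multiple of $(0,3,0)$ and the weight $(a,\frac{a+c}2,c)$. The latter falls under Case 2, and has $\gamma_1\le0$ and $\gamma_3=0$. ∎

### 5.2. Schubert's numbers

For $\lambda=(4,0,0)$, Theorem 5.1 and Remark 3.4 show that the volume counts the twisted cubics tangent to 12 planes. This explains the agreement with the known number $56960$ observed in [Ca]. We now turn to Question 1.1.

**Corollary 5.4.** *Let $j\in\{5,6,7\}$. The number of twisted cubics that meet $j$ general lines, and have each of $12-j$ other general lines in an osculating plane, is $\mathrm{vol}(0,3,0)$. This volume is $1146960$, as evaluated in [Ca, §6.4.2].*

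*Proof.* A line in $\mathbb P^3$ is a pencil $U_2\subset V$, and the two conditions are given by the invariants $\nu,\nu'$ of Lemma 5.3. Let $\lambda=(0,3,0)$, and let $Z,Z'\subset M_\lambda$ be the base loci of $V_\lambda\otimes\nu$ and $V_\lambda\otimes\nu'$. They are disjoint, by the proof of that lemma, Proposition 4.1 and Theorem 3.3.

We claim that $\dim Z\le4$. Let $z\in\Omega$ be a semistable base point. The pencils given by $Y_z$ are all those lying between two fixed subspaces $U'\subset U''$, and each has a base point. Hence $U''$ has a base point $p$, and the image of $A_{\omega_2}(z)$ lies in $\wedge^2\langle t,t^2,t^3\rangle$.

On this space $\tau_p$ has weights $0,2,4$. So $A_{\omega_2}(z)$ has a limit $(t\wedge t^2)\otimes\xi$ under $\tau_p$, which is nonzero by semistability. The covector $\xi$ is a row of $A_{\omega_2}(z)$. It is decomposable, since this closed condition holds on $G_a$. The image of $Z$ in $\mathbb P(\operatorname{End}\wedge^2V)/\!\!/H$ is therefore covered by a four-dimensional Grassmannian. The map to this quotient is finite, which proves the claim.

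By symmetry $\dim Z'\le4$. Five general divisors of type $\nu'$ have no common point on $Z$, and five of type $\nu$ have none on $Z'$. The rest of the boundary has dimension at most 11 and contains no base point of either system. Remark 3.4 now applies. ∎

## 6. The Veronese surface case

### 6.1. Tangency to 27 hyperplanes

Let $V$ be the space of ternary quadratic forms, and let $H=SL_3$. Then $G_a/H_a$ is the space of Veronese surfaces in $\mathbb P^5$, and $s=27$. A hyperplane is tangent to the standard surface when the corresponding conic is singular. Tangency is thus given by the invariant $\det\in(V_{3\omega_1}^*)^H$.

**Theorem 6.1.** *Exactly $16\,007\,970$ Veronese surfaces in $\mathbb P^5$ are tangent to 27 general hyperplanes.*

*Proof.* We first check Theorem 3.3(c) for $S=\mathbb C\det$. A fibre on which $\det$ vanishes projects onto a linear system of singular conics. By Bertini's theorem, a general member is singular only at base points.

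If the base locus is finite, all members are singular at one point. Otherwise they all contain one line. In suitable coordinates, the system is sent to zero by the one-parameter subgroup with weights $(1,1,-2)$ or $(2,-1,-1)$, respectively. By Remark 3.4, the required number is $\mathrm{vol}(3\omega_1)=3^{27}\mathrm{vol}(\omega_1)$.

We apply Corollary 3.2(c), with $\theta_1+\theta_2+\theta_3=0$ and weights $\theta_j+\theta_k$ for $j\le k$. The integral converges absolutely, since at least four weights are nonzero in each direction. The cocharacter lattice of $PGL_3$ gives $d\theta=3\,d\theta_1d\theta_2$.

Substitute $u_j=\frac13-\frac{4\pi i}3\theta_j$. Then $\sum u_j=1$ and $1-2\pi i(\theta_j+\theta_k)=\frac32(u_j+u_k)$. We obtain
$$\mathrm{vol}(3\omega_1)=-\frac{2^{10}}6\iint\frac{\prod_{j<k}(u_j-u_k)^2}{\prod_j\big(u_j(1-u_j)\big)^6}\,\frac{du_1\,du_2}{(2\pi i)^2},\tag{6.1}$$
the integrals running upwards along $\operatorname{Re}u_j=\frac13$.

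Define
$$\varphi(t)=\frac1{2\pi i}\int_{\operatorname{Re}u=1/3}\frac{e^{tu}\,du}{(u(1-u))^6},\qquad\Delta(t)=\det\big(\varphi^{(j+k)}(t)\big)_{0\le j,k\le2}.$$
Expanding two Vandermonde determinants (Andréief's identity) gives
$$\Delta(t)=\frac16\iiint e^{t(u_1+u_2+u_3)}\frac{\prod_{j<k}(u_j-u_k)^2}{\prod_j(u_j(1-u_j))^6}\,\frac{du_1\,du_2\,du_3}{(2\pi i)^3}.$$
The substitution $u_j\mapsto1-u_j$ shows that $\Delta(-t)=e^{-3t}\Delta(t)$. Fourier inversion in $u_1+u_2+u_3$ turns (6.1) into
$$\mathrm{vol}(3\omega_1)=-2^{10}\int_{\mathbb R}e^{-t}\Delta(t)\,dt=-2^{10}\int_0^\infty(e^{-t}+e^{-2t})\,\Delta(t)\,dt .$$

For $t>0$, the function $\varphi$ is the residue at $u=0$:
$$\varphi(t)=\sum_{j=0}^5\binom{10-j}5\frac{t^j}{j!}=252+126t+28t^2+\tfrac72t^3+\tfrac14t^4+\tfrac1{120}t^5 .$$
Expanding the $3\times3$ determinant gives $-\Delta(t)=\sum_{j=0}^9c_jt^j/j!$, with the following coefficients.

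| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|
| $c_j$ | 980 | 1470 | 2016 | 2457 | 2562 | 2205 | 1500 | 756 | 252 | 42 |

Therefore
$$\mathrm{vol}(3\omega_1)=2^{10}\sum_jc_j+\sum_j2^{9-j}c_j=1024\cdot14240+1426210=16\,007\,970 .\qquad∎$$

**Remark 6.2.** The same calculation can be made for symmetric determinants in four variables instead of six. The exponent 6 becomes 4, the factor $2^{10}$ becomes $2^4$, and the coefficients are $(c_j)=(4,6,4,1)$. The result is $305$, the known degree of the variety of four-nodal cubic surfaces.

### 6.2. Limits of the enumerative interpretation

For rational normal curves, every weight has a multiple whose volume is enumerative. This does not extend to all homogeneous varieties.

**Proposition 6.3.** *For Veronese surfaces and $\lambda=4\omega_1+\omega_5$, we have $n(k\lambda)<\mathrm{vol}(k\lambda)$ for every $k\ge1$.*

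*Proof.* Let $t_1,t_2,t_3$ be the variables, with dual basis $t_1^*,t_2^*,t_3^*$. Fix a partial flag $U_2\subset\dots\subset U_5$ with $U_2=\langle t_1t_3,t_2t_3\rangle$ and $U_5=\ker(t_3^*)^2$. Let $Y$ be the line of its completions. For $x\in Y$,
$$v_\lambda(x)=(ft_3)^{\otimes4}\otimes(t_3^*)^2,\qquad f\in\langle t_1,t_2\rangle .$$
Each of these vectors is sent to zero by a one-parameter subgroup of $SL\langle t_1,t_2\rangle$. So all invariants of weight $k\lambda$ vanish on $Y$.

Now fix any one-parameter subgroup of $H$, and write $\mathrm{wt}$ for the lowest weight occurring in a vector. Invariance of the determinant and of the pairing gives
$$\mathrm{wt}(t_1)+\mathrm{wt}(t_2)+\mathrm{wt}(t_3)\le0,\qquad\mathrm{wt}(t_3)+\mathrm{wt}(t_3^*)\le0 .$$
The lowest weights of $v_\lambda(x)$ for $f=t_1$ and for $f=t_2$ add up to four times the sum of these two expressions. So they cannot both be positive, and condition (c) of Theorem 3.3 fails. ∎

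Two questions remain open. For rational normal curves with $4\le N\le219$, we have shown that Cartier weights are enumerative only under the divisibility hypothesis of Theorem 4.5, although we expect this to hold without it. Also, when $n(\lambda)<\mathrm{vol}(\lambda)$, we have not computed the difference.
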